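\documentclass[a4paper,10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.2cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\del}{\partial}
\newcommand{\pf}{\operatorname{pf}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}

\numberwithin{equation}{section}

\title{On the universality of the TED equation. Integrable Hirota-type equations in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The $2n$+$2n$-dimensional TED equation of Konopelchenko and Schief has a Lax pair whose eigenfunctions are infinitesimal symmetries. A converse is established here. In any dimension, an equation $F(u_{z^az^b})=0$ whose symbol has rank four admits a dispersionless Lax pair if and only if it is a travelling wave reduction of the TED equation. These equations are classified, up to linear symplectic transformations, by Kronecker normal forms of matrix pencils. If the rank exceeds four then integrability of the four-dimensional reductions forces the equation to be linearisable. This proves a conjecture of Ferapontov, Kruglikov and Novikov.
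\end{abstract}

\section{Introduction}

Commuting vector fields which depend on a parameter generate integrable systems in every dimension \cite{ZS}, but they rarely lead to a single equation for a single function. Many of the known examples, beginning with Pleba\'nski's heavenly equations \cite{Pl}, are of {\em Hirota type},
\begin{equation}\label{hirota}
 F(H)=0,\qquad H=(u_{z^az^b})_{a,b=1,\ldots,d}.
\end{equation}
Konopelchenko and Schief \cite{KS} found an infinite sequence of such equations, the {\em TED equations}
\begin{equation}\label{ted}
 \pf(\Theta_{x^iy^k}-\Theta_{x^ky^i})_{i,k=1,\ldots,2n}=0.
\end{equation}
They proved that these possess Lax pairs, that the eigenfunctions are infinitesimal symmetries and that the equations are multi-dimensionally consistent. They also supported a claim of ``universality'' with a long list of reductions. Later work has supplied a dressing scheme \cite{BK}, an interpretation in affine geometry \cite{SHK} and further links with heavenly equations \cite{KSS}. The evidence for universality has, however, consisted of examples. One is therefore led to ask whether any integrable equation of heavenly type lies outside the TED scheme.

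The answer is known in four dimensions. Doubrov and Ferapontov \cite{DF} reduced the integrable symplectic Monge-Amp\`ere equations with $d=4$ to six normal forms. By means of a demanding calculation, Ferapontov, Kruglikov and Novikov \cite{FKN} then showed that any integrable equation (\ref{hirota}) with $d\geq4$ and non-degenerate symbol is of Monge-Amp\`ere type. In \cite[\S3.5]{FKN}, they record the classification in higher dimensions as open and conjecture that, for $d\geq5$, all non-degenerate integrable equations are linearisable. The equations in more than four dimensions which do have Lax pairs, such as (\ref{ted}) and those of \cite{Bo,PS}, have {\em degenerate} symbols and are not covered by these results. We are not aware of a classification of them for any $d\geq5$.

In this paper, both problems are solved for all $d$. We show that an equation (\ref{hirota}) whose symbol has rank 4 is integrable if and only if it may be written as
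\begin{equation}\label{red}
 \pf(\omega)=0,\qquad \omega_{ik}=c_{ik}+H(p_i,q_k)-H(p_k,q_i),\qquad i,k=1,\ldots,2n
\end{equation}
for constant vectors $p_i,q_i$ and a constant skew-symmetric matrix $c$ (Theorem \ref{main}). These are the travelling wave reductions of (\ref{ted}), and $n\leq d$ suffices. If the rank is greater than 4 then the equation is linearisable (Theorem \ref{linear}), which includes the above conjecture. Moreover, we obtain normal forms and a complete invariant for the equations of rank 4 (Theorem \ref{normal}). For instance, there are exactly seven such equations which are genuinely five-dimensional.

The proof has two parts. An integrable equation is shown to be determined by the first two derivatives of $F$ at one point, and all admissible values of these derivatives are shown to be attained by the family (\ref{red}) or by a linearisable equation. The argument requires neither computer algebra nor the four-dimensional classification.

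\section{Travelling wave reductions of the TED equation}

Throughout, functions are holomorphic and statements are local. Vectors in $T=\C^d$ are identified with constant vector fields and the Hessian $H$ is regarded as an element of $S^2T^*$. For covectors, we write $\xi\eta=\frac12(\xi\otimes\eta+\eta\otimes\xi)$. Repeated upper and lower indices are summed. The function
\begin{equation}\label{ansatz}
 \Theta=\tfrac12c_{ik}x^iy^k+u(z+x^ip_i+y^iq_i)
\end{equation}
solves (\ref{ted}) for all values of the parameter $z$ if and only if $u$ solves (\ref{red}). We call (\ref{red}) a {\em TED reduction}.

The matrix $\omega-c$ represents the 2-form $H_{ab}\,(p^a_ie^i)\wedge(q^b_ke^k)$, where the $e^i$ form a basis of $\C^{2n}$. On taking exterior powers, we see that $\pf(\omega)$ is a linear combination of minors of $H$ of all orders, that is, (\ref{red}) is a symplectic Monge-Amp\`ere equation. In particular, $\pf(\omega)$ has degree at most one on each line $H+t\xi^2$. This has two consequences. Firstly, a non-constant $\pf(\omega)$ is irreducible, since $\pf(\omega)=f_1f_2$ implies that $df_1(\xi^2)\,df_2(\xi^2)=0$ identically. Secondly, $d\pf(\omega)\neq0$ at any point near which (\ref{red}) is a non-singular hypersurface. Otherwise, the hypersurface would contain all the above lines through that point, and their directions span $S^2T^*$.

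At such a point, $\omega$ therefore has a two-dimensional kernel. The Pfaffian adjugate of $\omega$ is proportional to $v_1\wedge v_2$, where $v_1,v_2$ is a basis of the kernel. Hence, for a suitably scaled basis, the differential of $F=\pf(\omega)$ is
\begin{equation}\label{factor}
 dF(\dot H)=\dot H(a_1,b_2)-\dot H(a_2,b_1)
\end{equation}
with $a_j=v_j^ip_i$ and $b_j=v_j^iq_i$. The part of \cite[Theorem 6.1]{KS} which we require now takes the following form.

\begin{theorem}[Konopelchenko-Schief]\label{KSthm}
On any solution of (\ref{red}) for which $\dim\ker\omega=2$, the vector fields $X_j=b_j-\lambda a_j$, $j=1,2$ commute modulo $X_1,X_2$ for all $\lambda$. Any solution of $X_1\psi=X_2\psi=0$ is an infinitesimal symmetry.
\end{theorem}

\begin{proof}
The commuting operators $D_i=q_i-\lambda p_i$ satisfy $D_l\omega_{ik}+D_i\omega_{kl}+D_k\omega_{li}=0$, and $X_j=v_j^iD_i$. Contraction of this identity with $v_1^lv_2^i$ gives $\omega_{ik}w^i=0$, where $w^i=X_1v_2^i-X_2v_1^i$. Thus, $[X_1,X_2]=w^iD_i$ is a combination of $X_1$ and $X_2$. The function $\psi(z+x^ip_i+y^iq_i)$ is an eigenfunction for the solution (\ref{ansatz}). By \cite[Theorem 6.1]{KS}, it solves the linearisation of (\ref{ted}), so that $\psi$ solves that of (\ref{red}).
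\end{proof}

\section{Integrability conditions}

\subsection*{(a) Lax pairs and the reduction test}

Let $\E$ be a small connected piece of the hypersurface (\ref{hirota}) on which $dF\neq0$. At $H\in\E$, the {\em symbol} and the {\em second fundamental form} are
\begin{equation}
 Q(\xi,\eta)=dF(\xi\eta),\qquad B=d^2F|_{T_H\E}.
\end{equation}
Two hypersurfaces have second-order contact at a common point if and only if their pairs $(Q,B)$ are proportional there. We assume that $Q$ has constant rank $r\geq4$, called the {\em rank} of the equation. Constancy holds near any generic point. A quadratic form which vanishes on the null cone of $Q$ is a multiple of $Q$, so that
\begin{equation}\label{span}
 T_H\E=\operatorname{span}\{\xi^2:Q(\xi,\xi)=0\}.
\end{equation}

If $r=4$ then $dF$ may be written in the form (\ref{factor}) with linearly independent vectors $a_j(H),b_j(H)$. The maximal null subspaces of $T^*$ form the two families of annihilators
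\begin{equation}\label{families}
 N_\lambda=\Ann\langle b_1-\lambda a_1,b_2-\lambda a_2\rangle,\qquad
 N'_\mu=\Ann\langle a_2-\mu a_1,b_2-\mu b_1\rangle,
\end{equation}
which are interchanged by $a_2\leftrightarrow b_1$. We say that the equation {\em admits a Lax pair} if, for some factorisation (\ref{factor}) and every solution, there exist functions $m_j(z,\lambda)$ such that
\begin{equation}\label{lax}
 X_j=b_j-\lambda a_j+m_j\del_\lambda,\qquad j=1,2
\end{equation}
span an integrable distribution. The trivial pair of a linear equation is allowed.

The form (\ref{lax}) is not restrictive. By \cite[Theorem 1]{CK}, any dispersionless Lax pair is characteristic, that is, all covectors annihilating its projection to $T$ are null. This excludes $r>4$. For $r=4$, it leads to (\ref{lax}) after a change of spectral parameter, provided that the projected plane does depend on that parameter.

A second criterion, which goes back to \cite{FHK,DF}, makes sense for every $r\geq4$. Let $H_1\in\E$ and let $Y=\langle\xi^1,\ldots,\xi^4\rangle\subset T^*$ be a four-dimensional subspace on which the symbol at $H_1$ is non-degenerate. We call such a subspace {\em non-degenerate}. The ansatz
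\begin{equation}\label{wave}
 u=\tfrac12H_1(z,z)+\tilde u(\xi^1(z),\ldots,\xi^4(z))
\end{equation}
gives the four-dimensional equation $F(H_1+\tilde H)=0$, $\tilde H\in S^2Y$. Each of its solutions carries the contravariant metric $g=Q|_Y$. We say that $\E$ {\em passes the reduction test} if all these metrics are half-flat, that is, one of the two halves of the Weyl tensor vanishes. By continuity, it suffices to demand this for generic $(H_1,Y)$.

For non-degenerate Hirota-type equations in four dimensions, half-flatness on all solutions is equivalent to integrability by the method of hydrodynamic reductions \cite[Theorem 3]{FKN}. The latter property is inherited by generic travelling wave reductions \cite[\S3.5]{FKN}. Thus, equations which are integrable in the sense of \cite{FKN} pass the test.

\subsection*{(b) Flat families of null planes}

Since $H_1$ is arbitrary, it is enough to evaluate curvature at the origin for solutions with $\tilde H(0)=0$, and we write $H$ for $H_1$. The third and fourth derivatives of $\tilde u$ at the origin obey
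\begin{equation}\label{jets}
 dF(\del_v\tilde H)=0,\qquad dF(\del_v\del_w\tilde H)+d^2F(\del_v\tilde H,\del_w\tilde H)=0
\end{equation}
for all directions $v,w$. By the Cauchy-Kovalevskaya theorem, any data satisfying (\ref{jets}) belong to a solution. Contraction with $Q$ maps $S^kY$ onto $S^{k-2}Y$, so that these data form a bundle with connected fibres over the manifold of pairs $(H,Y)$.

Let $\alpha,\beta$ span a totally null plane in $Y$ and let $\del_\alpha,\del_\beta$ denote the constant vector fields obtained by raising indices at the origin. The coordinate formula for the Riemann tensor shows that $\kappa=2\operatorname{Riem}(\del_\alpha,\del_\beta,\del_\alpha,\del_\beta)$ is given by
\begin{equation}\label{kappa}
 \kappa=\del_\alpha^2g(\beta,\beta)-2\del_\alpha\del_\beta g(\alpha,\beta)+\del_\beta^2g(\alpha,\alpha)+\cdots,
\end{equation}
where the dots involve only $g$ and its first derivatives. Here,
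\begin{equation}\label{dg}
 \begin{split}
 \del_vg(\xi,\eta)&=d^2F(\del_v\tilde H,\xi\eta),\\
 \del_v\del_wg(\xi,\eta)&=d^2F(\del_v\del_w\tilde H,\xi\eta)+d^3F(\del_v\tilde H,\del_w\tilde H,\xi\eta).
 \end{split}
\end{equation}
The null planes in $Y$ form two families. The restrictions of $\kappa$ to these are the binary quartics which represent the two halves of the Weyl tensor \cite{Pe}. We call a family {\em flat} at $(H,Y)$ if $\kappa$ vanishes on it, and on its continuation to nearby pairs, for all solutions.

If $\E$ passes the test then there is a flat family at every $(H,Y)$. Indeed, the two quartics are holomorphic on a connected manifold of data and one of them vanishes at each point, so that one vanishes identically. If $r=4$ then the non-degenerate $Y$ are the complements of $\ker Q$. The pairs $(H,Y)$ then form a connected manifold on which the families are labelled globally as $Y\cap N_\lambda$ and $Y\cap N'_\mu$. Hence, one of these labels gives a flat family for all $(H,Y)$.

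\begin{lemma}\label{laxflat}
If an equation of rank 4 admits the Lax pair (\ref{lax}) then the family $Y\cap N_\lambda$ is flat for all $(H,Y)$.
\end{lemma}

\begin{proof}
Consider a solution (\ref{wave}). The map $z\mapsto(\xi^1(z),\ldots,\xi^4(z))$ is injective on $\langle a_1,a_2,b_1,b_2\rangle$. The integral surfaces of (\ref{lax}) therefore project to totally null surfaces of $g$, whose tangent planes at the origin correspond to $Y\cap N_\lambda$ under $g$. For vector fields $V_1,V_2,V_3$ tangent to such a surface, Koszul's formula shows that $\nabla_{V_1}V_2$ is orthogonal to $V_3$. A null plane is its own orthogonal complement, so that $\nabla_{V_1}V_2$ is tangent to the surface. Hence, $\kappa=0$ on its tangent plane.
\end{proof}

\subsection*{(c) A condition on the second fundamental form}

As in \cite{FK,FKN,BFKN}, we split the curvature condition with respect to the derivatives of the solution. Only two special variations are needed. We identify $Y$ with $\C^2\otimes\C^2$ in such a way that
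\begin{equation}
 Q(\sigma\otimes s,\tau\otimes t)=[\sigma,\tau][s,t],
\end{equation}
where the brackets denote determinants, and the flat family consists of the planes $\rho\otimes\C^2$. For a null covector $\xi\in Y$, we set
\begin{equation}
 \hat\xi=Q(\xi,\alpha)\beta-Q(\xi,\beta)\alpha.
\end{equation}
If $\alpha=\rho\otimes(1,0)$, $\beta=\rho\otimes(0,1)$ and $\xi=\sigma\otimes s$ then
\begin{equation}\label{hat}
 \hat\xi=[\rho,\sigma]\,\rho\otimes s.
\end{equation}

\begin{lemma}\label{second}
If $\xi$ and $\eta$ lie in a plane of the family opposite to a flat family then $B(\xi^2,\eta^2)=0$.
\end{lemma}

\begin{proof}
For null $\xi$, adding $\xi(z)^4/24$ to the Taylor polynomial of $\tilde u$ preserves (\ref{jets}). It changes $\del_v\del_w\tilde H$ by $\xi(v)\xi(w)\xi^2$ and, by (\ref{kappa}) and (\ref{dg}), it changes $\kappa$ by $B(\xi^2,\hat\xi^2)$. This quantity must vanish. By (\ref{hat}) and continuity, $B((\sigma\otimes s)^2,(\rho\otimes s)^2)=0$ for all $\sigma,\rho,s$, and the opposite family consists of the planes $\C^2\otimes s$.
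\end{proof}

\subsection*{(d) Rigidity}

We next show that the third derivatives of $F$ are determined by the first and second. This rests on the following algebraic fact.

\begin{lemma}\label{cubic}
Fix $H\in\E$ and select one family of null planes in each non-degenerate $Y$. Let $G$ be a symmetric trilinear form on $T_H\E$ such that $G(\xi^2,\eta^2,\hat\xi\hat\eta)=0$ for all $Y$, all null $\xi,\eta\in Y$ and all planes $\langle\alpha,\beta\rangle$ of the selected family. Then, $G=0$.
\end{lemma}

\begin{proof}
For fixed $Y$, we have $S^2Y\cap T_H\E=S^2\C^2\otimes S^2\C^2$. By (\ref{hat}), the hypothesis reads
\begin{equation}
 G(\sigma^2\otimes s^2,\tau^2\otimes t^2,\rho^2\otimes st)=0.
\end{equation}
For any $\sigma,\tau,\rho$, the trilinear form $\gamma(e,e',e'')=G(\sigma^2\otimes e,\tau^2\otimes e',\rho^2\otimes e'')$ on $S^2\C^2$ therefore vanishes on $(s^2,t^2,st)$. Since $G$ is symmetric, $\gamma$ also vanishes on all permutations of this triple.

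Let $s_0,s_1$ be any basis of $\C^2$ and let $\gamma_{ikl}$, with $i,k,l\in\{0,1,2\}$, be the components of $\gamma$ in the basis $s_0^2,s_0s_1,s_1^2$. If $s=s_0+xs_1$ and $t=s_0+ys_1$ then the coefficients of $1$, $y$, $y^2$ and $xy$ yield
\begin{equation}
 \begin{gathered}
 \gamma_{000}=0,\qquad 2\gamma_{010}+\gamma_{001}=0,\qquad \gamma_{020}+2\gamma_{011}=0,\\
 4\gamma_{110}+2\gamma_{101}+2\gamma_{011}+\gamma_{002}=0,
 \end{gathered}
\end{equation}
together with the relations obtained by permuting the three slots. The relations of the second type give $\gamma_{001}=0$. Those of the third type give $\gamma_{110}=\gamma_{101}=\gamma_{011}=-\frac12\gamma_{002}$, so that the last becomes $-3\gamma_{002}=0$. As $s_0$ is arbitrary, $\gamma$ vanishes whenever two of its arguments are the same square. For independent $s,t$, the form $\gamma(s^2,t^2,\cdot)$ thus annihilates the basis $s^2,t^2,st$. Hence, $\gamma=0$ and $G$ vanishes on $S^2Y\cap T_H\E$.

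Three generic null covectors $\xi,\eta,\zeta\in T^*$ have a non-singular Gram matrix. Since $r\geq4$, they lie in a non-degenerate $Y$. Thus, $G(\xi^2,\eta^2,\zeta^2)=0$ and (\ref{span}) implies that $G=0$.
\end{proof}

\begin{theorem}\label{rigid}
Suppose that two equations pass the reduction test, have second-order contact at $H_0$ and share a flat family at $(H_0,Y)$ for each non-degenerate $Y$. Then, they coincide near $H_0$.
\end{theorem}

\begin{proof}
Choose $E\in S^2T^*$ transversal to both hypersurfaces and normalise both defining functions by $F(H+tE)=F(H)+t$. Then, $F$, $dF$ and $d^2F$ at $H_0$ are the same for the two equations. Moreover, $d^3F$ vanishes if one of its arguments is $E$.

Fix $Y$. For any third derivatives obeying (\ref{jets})$_1$, we may solve (\ref{jets})$_2$ by means of a right inverse of the contraction $S^4Y\to S^2Y$ which depends holomorphically on $dF$. By (\ref{kappa}) and (\ref{dg}), the condition $\kappa=0$ then expresses
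\begin{equation}\label{third}
 d^3F(\del_\alpha\tilde H,\del_\alpha\tilde H,\beta^2)-2d^3F(\del_\alpha\tilde H,\del_\beta\tilde H,\alpha\beta)+d^3F(\del_\beta\tilde H,\del_\beta\tilde H,\alpha^2)
\end{equation}
as a holomorphic function of $dF$, $d^2F$, $\alpha$, $\beta$ and the third derivatives of $\tilde u$. This function does not depend on the equation. For null $\xi,\eta\in Y$, the cubic terms $(\xi(z)^3+\eta(z)^3)/6$, $\xi(z)^3/6$ and $\eta(z)^3/6$ all satisfy (\ref{jets})$_1$. If we subtract the values of (\ref{third}) for the last two from its value for the first then we are left with
\begin{equation}\label{polar}
 2\,d^3F(\xi^2,\eta^2,\hat\xi\hat\eta).
\end{equation}

By Lemma \ref{cubic}, there are finitely many choices of $(Y,\xi,\eta,\alpha,\beta)$, with $\langle\alpha,\beta\rangle$ in the shared flat family, for which the symmetric products of $\xi^2$, $\eta^2$ and $\hat\xi\hat\eta$ form a basis of $S^3(\ker dF)$ at $H_0$. Keeping each $Y$ fixed, we continue $\xi,\eta,\alpha,\beta$ as holomorphic functions of $dF$ which have constant scalar products with respect to $Q$. This is possible because $Q|_Y$ is non-degenerate. The products remain a basis of $S^3(\ker dF)$ and the planes remain in the flat families. The quantities (\ref{polar}) therefore determine $d^3F$, and both equations satisfy one and the same system
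\begin{equation}
 d^3F=\Phi(dF,d^2F)
\end{equation}
with $\Phi$ holomorphic. It holds in a full neighbourhood of $H_0$ since the derivatives of $F$ are constant in the direction $E$. Repeated differentiation now shows that the two Taylor series at $H_0$ agree.
\end{proof}

\begin{remark}
That integrability determines the third derivatives of $F$ was first found, for $d=3$ and by a different method, in \cite{FHK}. Lemma \ref{second} alone would not suffice for our purpose. Its conclusion holds for the equation $\det H=1$, which is not integrable for $d=4$ \cite{DF}.
\end{remark}

\section{Universality}

\subsection*{(a) Equations of rank four}

We can now prove the converse of Theorem \ref{KSthm}.

\begin{theorem}\label{main}
For an equation (\ref{hirota}) of rank 4 in any dimension $d\geq4$, the following are equivalent.
\begin{itemize}
\item[(i)] The equation admits a Lax pair.
\item[(ii)] The equation passes the reduction test.
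\item[(iii)] The equation is a travelling wave reduction (\ref{red}) of the $2n$+$2n$-dimensional TED equation for some $n\leq d$.
\end{itemize}
\end{theorem}

\begin{proof}
Theorem \ref{KSthm} shows that (iii) implies (i), and Lemma \ref{laxflat} shows that (i) implies (ii). Assume (ii). A translation of $H$ only changes $c$ in (\ref{red}), so that we may take $H_0=0$ as the base point. We choose the factorisation (\ref{factor}) at this point such that the family $Y\cap N_\lambda$ is flat for all $Y$. Two generic elements of $N'_\mu$ lie in a complement of $\ker Q$. Hence, by Lemma \ref{second},
\begin{equation}\label{scroll}
 B=0\quad\mbox{on}\quad S^2N'_\mu=\{H:H(a_2-\mu a_1,\cdot)=H(b_2-\mu b_1,\cdot)=0\}
\end{equation}
for all $\mu$. We first determine all quadratic forms with this property.

Complete $a_1,a_2,b_1,b_2$ to a basis of $T$ by $e_5,\ldots,e_d$. The hyperplane $T_0\E$ is given by $H(a_1,b_2)=H(a_2,b_1)$. We arrange linear coordinates on it in strings $(h^\nu_0,h^\nu_1,\ldots)$ of length three, two and one, namely
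\begin{equation}
 \begin{gathered}
 \big(H(a_1,a_1),H(a_1,a_2),H(a_2,a_2)\big),\qquad \big(H(a_1,b_1),H(a_1,b_2),H(a_2,b_2)\big),\\
 \big(H(b_1,b_1),H(b_1,b_2),H(b_2,b_2)\big),\\
 \big(H(a_1,e_m),H(a_2,e_m)\big),\qquad \big(H(b_1,e_m),H(b_2,e_m)\big),\qquad \big(H(e_m,e_{m'})\big),
 \end{gathered}
\end{equation}
where $m\leq m'$. The subspace $S^2N'_\mu$ is then parametrised by $h^\nu_k=t_\nu\mu^k$ with arbitrary $t_\nu$. A quadratic form vanishes on all these subspaces if and only if, for fixed $\nu$, $\nu'$ and $k+l$, the coefficients of the monomials $h^\nu_kh^{\nu'}_l$ add up to zero. The differences of consecutive monomials,
\begin{equation}\label{minors}
 h^\nu_kh^{\nu'}_{l+1}-h^\nu_{k+1}h^{\nu'}_l,
\end{equation}
therefore provide a basis of the space of these forms. They are the $2\times2$ minors of the $2\times(2d-2)$ matrix with columns $(h^\nu_k,h^\nu_{k+1})^{\mathsf T}$. (This is the classical description of the quadrics containing a rational normal scroll \cite{Ha}.)

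For $f=(p,q)\in T\oplus T$, we introduce the linear forms
\begin{equation}
 \ell_j(f)=H(a_j,q)-H(p,b_j),\qquad j=1,2.
\end{equation}
The above columns are precisely the vectors $(\ell_1(f),\ell_2(f))^{\mathsf T}$ for
\begin{equation}\label{columns}
 f=(0,a_j),\quad(0,b_j),\quad(-b_j,0),\quad(0,e_m),\quad(-e_m,0).
\end{equation}
These $2d-2$ pairs form a basis of a complement $V$ of $\langle(a_1,b_1),(a_2,b_2)\rangle$ in $T\oplus T$. Consequently, there is a {\em unique} bivector $\pi\in\Lambda^2V$ such that $\frac12B(H,H)=-(\ell_1\wedge\ell_2)(\pi)$. We write it as
\begin{equation}\label{darboux}
 \pi=f_3\wedge f_4+\cdots+f_{2n-1}\wedge f_{2n}
\end{equation}
with linearly independent $f_k=(p_k,q_k)\in V$. In particular, $2n-2\leq2d-2$.

Now, put $(p_j,q_j)=(a_j,b_j)$ for $j=1,2$, and let $c_{34}=\cdots=c_{2n-1,2n}=1$ be the only non-zero entries of $c$ above the diagonal. The matrix $\omega$ in (\ref{red}) then has the entries $\omega_{12}=dF(H)$ and $\omega_{jk}=\ell_j(f_k)$ for $j\leq2<k$. Expansion of its Pfaffian gives
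\begin{equation}\label{expand}
 \pf(\omega)=\omega_{12}\big(1+O(H)\big)-\sum_{s=2}^n(\omega_{1,2s-1}\omega_{2,2s}-\omega_{1,2s}\omega_{2,2s-1})+O(H^3).
\end{equation}
Thus, this TED reduction has symbol $Q$ and second fundamental form $B$ at $H=0$. It has rank 4 nearby since (\ref{factor}) bounds its rank by 4. By Theorem \ref{KSthm} and Lemma \ref{laxflat}, the families $Y\cap N_\lambda$ are flat for it. Theorem \ref{rigid} shows that it coincides with the given equation.
\end{proof}

\begin{remark}
No assumption has been made on the form of $F$, and the Lax pair was allowed to contain derivatives with respect to $\lambda$. It follows that every integrable equation of rank 4 is of Monge-Amp\`ere type and has a Lax pair without such derivatives whose eigenfunctions are infinitesimal symmetries. The proof is constructive, as $p_i$, $q_i$ and $c$ are obtained by linear algebra from $dF$ and $d^2F$ at one point.
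\end{remark}

\subsection*{(b) Equations of higher rank}

Let $Q$ and $M$ be constant symmetric matrices. The contact transformation $\hat z=z+M\nabla u$, $\hat u=u+\frac12M(\nabla u,\nabla u)$ acts on Hessians by $\hat H=H(1+MH)^{-1}$. It therefore maps
\begin{equation}\label{lin}
 \tr\big[QH(1+MH)^{-1}\big]=0
\end{equation}
to the linear equation $\tr(Q\hat H)=0$.

\begin{theorem}\label{linear}
An equation of rank $r\geq5$ passes the reduction test if and only if, after a translation of $H$, it is of the linearisable form (\ref{lin}). An equation of rank 4 for which both families are flat is likewise of this form.
\end{theorem}

\begin{proof}
We first show that the four-dimensional reductions of (\ref{lin}) carry flat metrics. The symbol at $H$ is $Q_H=(1+MH)^{-1}Q(1+HM)^{-1}$. Let $\Pi$ be the $4\times d$ matrix with rows $\xi^i$, so that $H=H_1+\Pi^{\mathsf T}\tilde H\Pi$. We set $\tilde M=\Pi(1+MH_1)^{-1}M\Pi^{\mathsf T}$ and $\Gamma=1+\tilde M\tilde H$. Then, $\Pi(1+MH)^{-1}=\Gamma^{-1}\Pi(1+MH_1)^{-1}$ and hence
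\begin{equation}
 \Gamma g\Gamma^{\mathsf T}=\Pi Q_{H_1}\Pi^{\mathsf T}.
\end{equation}
Since $\Gamma$ is the Jacobian matrix of $\tilde z\mapsto\tilde z+\tilde M\nabla\tilde u$, where $\tilde z=\Pi z$, the metric is constant in the new coordinates. Thus, both families are flat for (\ref{lin}).

Conversely, let $\E$ satisfy the hypothesis, with base point $H_0=0$ and symbol $Q$ there. Consider the cone $Z\subset T^*\oplus T^*$ defined by the ideal
\begin{equation}
 I=\big(Q(\xi,\xi),\,Q(\xi,\eta),\,Q(\eta,\eta)\big).
\end{equation}
Every component of $Z$ has dimension at least $2d-3$. The differentials of the three generators are independent wherever $Q\xi$ and $Q\eta$ are independent. The remaining points of $Z$ form a set of dimension $2d-r$. Hence, $Z$ is a complete intersection whose singular locus has codimension at least $r-3$. By Serre's criterion \cite[Theorem 18.15]{Ei}, a complete intersection is reduced if this codimension is at least 1 and normal if it is at least 2. Thus, $I$ is radical. For $r\geq5$, the cone $Z$ is normal and connected, and therefore irreducible.

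We claim that the polynomial $d^2F(\xi^2,\eta^2)$ vanishes on $Z$. For $r=4$ and two flat families, this follows from Lemma \ref{second} as in (\ref{scroll}). For $r\geq5$, take a non-degenerate $Y_0=N_0\oplus N_1$, where $N_0$ is a null plane of the family opposite to a flat family. Any null plane $N\subset T^*$ close to $N_0$ has the same property in $N\oplus N_1$. By Lemma \ref{second}, the polynomial vanishes on a non-empty open subset of $Z$, and hence on $Z$.

The polynomial therefore lies in $I$. It is symmetric and of bidegree $(2,2)$, so that
\begin{equation}
 B(\xi^2,\eta^2)=-2Q(\xi,\eta)M(\xi,\eta)
\end{equation}
for all null $\xi,\eta$ and some symmetric bilinear form $M$. By (\ref{span}), this means that $\frac12B(H,H)=-\tr(QHMH)$. Hence, $\E$ and (\ref{lin}) have second-order contact, and they coincide by Theorem \ref{rigid}.
\end{proof}

\begin{remark}
The case $r=d\geq5$ is the conjecture of \cite[\S3.5]{FKN}.
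\end{remark}

\section{Normal forms}

Different data $(p_i,q_i,c)$ may describe the same equation in different variables. In order to remove this redundancy, we regard $H$ as the Lagrangian subspace $L_H=\{(v,Hv)\}$ of $W=T\oplus T^*$, equipped with the symplectic form $\Omega((p,\xi),(q,\eta))=\xi(q)-\eta(p)$. As in \cite{DF,FKN}, two equations are called {\em equivalent} if an element of $Sp(W)$ maps an open piece of one onto an open piece of the other. The rank is invariant under equivalence.

\subsection*{(a) An invariant form of the TED reductions}

The space $W\oplus W$ carries the non-degenerate quadratic form $(w,w')\mapsto\Omega(w,w')$. Its isotropic subspaces $T\oplus T$ and $T^*\oplus T^*$ are dual to each other via $\langle(\xi,\eta),(p,q)\rangle=\xi(q)-\eta(p)$. As is familiar from the theory of pure spinors \cite{Ch}, the maximal isotropic subspaces are then exactly the spaces
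\begin{equation}\label{U}
 U=\{f+\zeta:\ f\in R,\ \zeta\in T^*\oplus T^*,\ \langle\zeta,f'\rangle+c(f,f')=0\mbox{ for all }f'\in R\},
\end{equation}
where $R\subset T\oplus T$ is a subspace and $c$ is a 2-form on $R$. Let the pairs $(p_i,q_i)$ form a basis of $R$. On setting $f=(p,q)$ and $\zeta=(Hp,Hq)$, we find that $U\cap(L_H\oplus L_H)$ is isomorphic to $\ker\omega$. The pairs constructed in the proof of Theorem \ref{main} are linearly independent. Hence, every integrable equation of rank 4 is a piece of
\begin{equation}\label{EU}
 \E_U=\{L\mbox{ Lagrangian}:\ U\cap(L\oplus L)\neq0\}
\end{equation}
for some $U$. This description is covariant under $Sp(W)$. Moreover, $\E_U$ does not change if $GL(2)$ acts on $U$ by taking linear combinations of $w$ and $w'$.

The two projections $U\to W$ form a matrix pencil. We recall Kronecker's theorem \cite[Chapter XII]{Ga}: any pencil is a direct sum of indecomposable blocks, and these are unique up to order. A block is either a square Jordan block, whose eigenvalue may be infinite, or the unique block of size $m\times(m-1)$ or $m\times(m+1)$. The following lemma is an analogue of the doubling of blocks in skew-symmetric pencils \cite{Th}.

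\begin{lemma}\label{split}
For any maximal isotropic $U$, there are complementary Lagrangian subspaces $T_1,T_2\subset W$ such that $U$ is the sum of its intersections with $T_1\oplus T_1$ and $T_2\oplus T_2$.
\end{lemma}

\begin{proof}
Let $\mathcal A$ be the algebra of endomorphisms $A$ of $W$ for which $A\oplus A$ preserves $U$. Since $U=U^\perp$, this algebra is closed under the symplectic adjoint $A\mapsto A^*$. Let $P\in\mathcal A$ be a non-zero projection of minimal rank, and put $W_1=PW$ and $U_1=U\cap(W_1\oplus W_1)$. By minimality, the pencil $U_1\to W_1$ is indecomposable.

Suppose that $C=P-P^*$ is nilpotent. We have $PC^2=C^2P=P-PP^*P$. Hence, $(1-C^2)^{-1}PP^*\in\mathcal A$ is the identity on $W_1$ and vanishes on $\ker P^*=W_1^\perp$. It follows that $W=W_1\oplus W_1^\perp$ and that $U$ splits accordingly. Thus, $W_1$ is symplectic and $U_1$ is maximal isotropic in $W_1\oplus W_1$, so that $\dim U_1=\dim W_1$. After interchanging $w$ and $w'$ if necessary, $U_1$ is therefore the graph of a single Jordan block $A$. Isotropy means that $A^*=A$, whence $\Omega(A^iw,A^kw)=\Omega(w,A^{i+k}w)=0$ for all $w\in W_1$. For a cyclic vector $w$, this contradicts the non-degeneracy of $\Omega$ on $W_1$.

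Consequently, $C$ has an eigenvalue $\chi\neq0$. Since $C^*=-C$, the generalised eigenspaces for $\chi$ and $-\chi$ are isotropic, dual to each other and orthogonal to the sum of the others. The spectral projections of $C$ belong to $\mathcal A$, so that $U$ splits along these three subspaces. Induction applied to the third subspace completes the proof.
\end{proof}

\subsection*{(b) The classification}

We divide the $d$ independent variables into groups. To a group of $m$ variables with derivatives $\del_1,\ldots,\del_m$, we attach one of the two {\em chains} of pairs
\begin{equation}\label{chains}
 \begin{aligned}
 J_m(\lambda_0):&\quad(\del_1,\lambda_0\del_1+\del_2),\ \ldots,\ (\del_{m-1},\lambda_0\del_{m-1}+\del_m),\ (\del_m,\lambda_0\del_m),\\
 K_m:&\quad(\del_1,\del_2),\ \ldots,\ (\del_{m-1},\del_m).
 \end{aligned}
\end{equation}
The chain $K_1$ is empty and represents a variable which enters only as a parameter. If the total number of pairs $(p_i,q_i)$ is even, say $2n$, then the list of chains defines the {\em normal form}
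\begin{equation}\label{nf}
 \pf\big(H(p_i,q_k)-H(p_k,q_i)\big)=0,\qquad 2n\leq d.
\end{equation}

\begin{theorem}\label{normal}
Any equation of rank 4 which admits a Lax pair is equivalent to a normal form (\ref{nf}). The list of chains, taken up to order and a simultaneous M\"obius transformation of the eigenvalues, is a complete invariant of the equation. Conversely, any normal form admits a Lax pair wherever it has rank 4.
\end{theorem}

\begin{proof}
We write the equation as $\E_U$ and map the subspaces $T_1,T_2$ of Lemma \ref{split} to $T,T^*$ by an element of $Sp(W)$. Then, $U=R\oplus\Ann R$, that is, $c=0$ in (\ref{U}). We decompose the pencil $R\to T$ into blocks. The pencil $\Ann R\to T^*$ decomposes dually, and a block of size $m\times(m+1)$ is dual to one of size $m\times(m-1)$. A partial Legendre transformation interchanges a block with its dual, so that we may remove all blocks of the former size. Infinite eigenvalues are removed by the action of $GL(2)$. The remaining blocks are the chains (\ref{chains}).

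The dimension of $R$ is even, since otherwise $\E_U$ would contain all Lagrangian subspaces. The subspaces which are not of the form $L_H$ constitute a hypersurface equivalent to $\det H=0$, which has rank 1. A generic point of the transformed equation is therefore of the form $L_H$, and we arrive at (\ref{nf}).

For uniqueness, suppose that the equation coincides with $\E_U$ near a generic point, which we take to be $H=0$, and let $U$ be given by $(R,c)$. By \S2, the kernel $R_0$ of $c$ is spanned by two pairs $(a_j,b_j)$ which provide a factorisation (\ref{factor}). The associated family $N_\lambda$ is flat by Lemma \ref{laxflat}. A factorisation with a prescribed family $N_\lambda$ is unique up to left and right multiplication of the $2\times2$ array with rows $(a_j,b_j)$ by invertible matrices. Hence, this family determines $R_0$ up to the action of $GL(2)$.

Once $R_0$ is fixed, we have $R=R_0\oplus(R\cap V)$ with $V$ spanned by (\ref{columns}). A Darboux basis $f_3,\ldots,f_{2n}$ of $c$ on $R\cap V$ leads to the expansion (\ref{expand}). Accordingly, (\ref{darboux}) is the unique bivector associated with $B$, and it determines both $R\cap V$ and $c$. Thus, the equation and the family determine $U$ up to $GL(2)$.

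The pencil $U\to W$ of a normal form contains each block $J_m(\lambda_0)$ of the list twice, and each block $K_m$ once together with its dual. The group $Sp(W)$ preserves these blocks, while $GL(2)$ merely applies a M\"obius transformation to the eigenvalues. Hence, the list is an invariant if only one family is flat. If both are flat then, by Theorem \ref{linear}, the equation is equivalent to $u_{z^1z^4}=u_{z^2z^3}$, and either family leads to the list $K_2K_2K_1\cdots K_1$. The list determines the equivalence class because (\ref{nf}) is irreducible. The final assertion is Theorem \ref{KSthm}.
\end{proof}

\begin{remark}
The TED equation itself corresponds to $2n$ chains $K_2$. A list of $2n$ chains $J_1(\lambda_i)$ gives Bogdanov's $2n$-dimensional general heavenly equation \cite{Bo}. Equations of Jordan type also occur in the work of Panasyuk and Szereszewski \cite{PS}, who construct heavenly equations from normal forms of Nijenhuis operators. The new content of Theorem \ref{normal} is that the chains exhaust all possibilities and distinguish between them.
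\end{remark}

\subsection*{(c) Four and five dimensions}

If $d\leq5$ then $n\leq2$, and $n=1$ gives linear equations. We claim that, for $n=2$ and any $d$, a normal form has rank 4 at generic points if and only if its Jordan chains have distinct eigenvalues.

If two chains share an eigenvalue then we may move it to zero and arrange that $q_3=q_4=0$. The Pfaffian reduces to a single $2\times2$ minor of $H$, so that the rank is at most 2. Suppose now that the eigenvalues are distinct. For each chain $K_m$, we make the travelling wave reduction $\del_i\mapsto A_0^{i-1}v_0$, where $A_0$ is a Jordan block of size $m-1$ with a new eigenvalue and $v_0$ is a cyclic vector. (For $m=1$, we put $\del_1\mapsto0$.) The result is a four-dimensional equation with $q_i=Ap_i$, where $A$ has a cyclic vector $v$. If $\omega=0$ then $H(A^iv,A^kv)=H(v,A^{i+k}v)$, so that the linear map $H\mapsto\omega$ has a kernel of dimension at most 4. It is therefore onto the six-dimensional space of skew-symmetric matrices. In particular, there is a point at which $\ker\omega$ corresponds to $\langle v,A^2v\rangle$. The vectors $a_j,b_j$ at this point are $v,A^2v,Av,A^3v$, and the rank is 4.

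For $d=4$, the nonlinear equations are thus labelled by the five partitions of 4, and only $J_1J_1J_1J_1$ has a modulus. Together with the linear equation, this agrees with the six normal forms of \cite{DF}.

For $d=5$, a nonlinear normal form contains exactly one chain $K_m$. The case $m=1$ reproduces the four-dimensional equations. There remain exactly seven genuinely five-dimensional equations,
\begin{equation}
 K_5,\quad K_4J_1,\quad K_3J_2,\quad K_3J_1J_1,\quad K_2J_3,\quad K_2J_2J_1,\quad K_2J_1J_1J_1.
\end{equation}
None of them has a modulus since at most three eigenvalues occur. With subscripts denoting derivatives, the first is
\begin{equation}
 (u_{13}-u_{22})(u_{35}-u_{44})-(u_{14}-u_{23})(u_{25}-u_{34})+(u_{15}-u_{24})(u_{24}-u_{33})=0.
\end{equation}

\section{Concluding remarks}

\subsection*{(a) General second-order equations}

In four dimensions, freezing the first jet in a second-order equation with half-flat conformal structure produces an integrable Monge-Amp\`ere equation \cite{BFKN}. Theorem \ref{main} gives a counterpart in every dimension. Lax pairs are defined as in (\ref{lax}), with $a_j$ and $b_j$ now depending on the whole second jet.

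\begin{theorem}
Suppose that $F(z,u,\nabla u,H)=0$ has a symbol of rank 4 and admits a Lax pair. Then, every frozen equation $F(z_0,u_0,\zeta_0,H)=0$ is a TED reduction.
\end{theorem}

\begin{proof}
The substitution $z=z_0+\epsilon w$, $u=u_0+\epsilon\zeta_0(w)+\epsilon^2v(w)$ gives an equation for $v$ which is holomorphic in $\epsilon$. It admits a Lax pair for $\epsilon\neq0$ and is the frozen equation for $\epsilon=0$. By the Cauchy-Kovalevskaya theorem, any solution at $\epsilon=0$ extends to a family of solutions which is holomorphic in $\epsilon$. For $\epsilon\neq0$, integrability of (\ref{lax}) requires that
\begin{equation}
 [b_1-\lambda a_1,b_2-\lambda a_2]\equiv m_1a_2-m_2a_1\mod\langle b_1-\lambda a_1,b_2-\lambda a_2\rangle.
\end{equation}
The vectors $a_j,b_j$ remain independent at $\epsilon=0$. Hence, this relation determines $m_1,m_2$ as polynomials in $\lambda$ whose coefficients extend holomorphically to $\epsilon=0$. The Frobenius condition persists in the limit and Theorem \ref{main} applies.
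\end{proof}

Thus, the Pfaffian form governs the dependence on second derivatives in all such equations. The admissible dependence of $p_i$, $q_i$ and $c$ on the first jet is not determined here.

\subsection*{(b) The rank condition}

The assumption $r\geq4$ cannot be dropped. For $d=r=3$, the integrable Hirota-type equations form a 21-parameter family \cite{FHK}. It includes the dispersionless KP equation in the form $u_{xt}-\frac12u_{xx}^2=u_{yy}$, which is not of Monge-Amp\`ere type and hence not of the form (\ref{red}). The dispersionless KP equation is obtained in \cite{KS} by a reduction of a different kind. We do not know whether such reductions of the TED equation account for the whole three-dimensional family.

\end{document}
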